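\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm1}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\vd}{\boldsymbol{d}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{A short proof of the pinned distance theorem\\ for trees and affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bj\"orklund, Fish and Parkinson on pinned distances in sets of positive density in homogeneous trees and affine buildings. The proof rests on one counting inequality and the convergence of a bounded monotone function, and it works in every irreducible type. Combined with Kostant convexity, it also proves their conjecture on vector distances in the coroot lattice.
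\end{abstract}
{\renewcommand{\thefootnote}{}\footnotetext{2020 Mathematics Subject Classification: 05D10, 05C12, 20E42}}

\section*{Introduction}

Furstenberg, Katznelson and Weiss~\cite{FKW} showed that a measurable planar set of positive upper density determines every sufficiently large distance. Bourgain~\cite{Bou} extended this to dilates of simplices, and also to pinned distances, which are all measured from one point of the set. Versions for integer lattices appear in~\cite{Mag,LM}. Bj\"orklund, Fish and Parkinson~\cite{BFP} proved a pinned distance theorem for homogeneous trees and for a class of affine buildings, and the purpose of this paper is to give a simpler proof of it.

We begin with trees. Fix a root $o$ in the tree $T_q$ all of whose vertices have degree $q+1\geq 3$. Write $S_n(x)$ for the sphere of radius $n$ about a vertex $x$, and put $S_n=S_n(o)$. A set $X$ of vertices has \emph{upper density}
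$$
d^*(X)=\limsup_{n\to\infty}\frac{|X\cap S_n|}{|S_n|}.
$$

\begin{thm1}[\cite{BFP}]\label{thm:tree}
Let $X$ be a set of vertices of $T_q$ with $d^*(X)>0$, and let $k,r\geq 1$. There is a constant $K=K(X,k,r)$ such that for all integers $t_1,\ldots,t_k\geq K$ there exist $n$ and $v_0\in X\cap S_n$ with
$$
|X\cap S_n\cap S_{2t_i}(v_0)|\geq r\quad\text{for all $1\leq i\leq k$}.
$$
\end{thm1}

Now let $\Delta$ be an irreducible affine building with uniform thickness parameter $2\leq q<\infty$, and let $V_P$ be its set of special vertices. Distances and radii are then dominant coweights. We write $\rho$ for the sum of the fundamental coweights, and $\la^*=-w_0\la$, where $w_0$ is the longest element of the finite Weyl group. Full definitions are given in Section~\ref{subsec:setup}.

\begin{thm1}\label{thm:building}
Let $X\subseteq V_P$ with $d^*(X)>0$, and let $k,r\geq 1$. There is a constant $K=K(X,k,r)$ such that for all coweights $\la_1,\ldots,\la_k\geq K\rho$ there exist $\nu$ and $v_0\in X\cap S_\nu$ with
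$$
|X\cap S_\nu\cap S_{\la_i^*+\la_i}(v_0)|\geq r\quad\text{for all $1\leq i\leq k$}.
$$
\end{thm1}

The main theorem of Bj\"orklund, Fish and Parkinson \cite[Theorem~3.3]{BFP} is the case where $w_0=-1$ and $\la_1\ll\cdots\ll\la_k$. Indeed, given $\boldsymbol{r}=(r_1,\ldots,r_k)$, take $r=\max r_i$ and keep $v_0$ together with $r_i$ of the vertices at distance $2\la_i$ from it, for each $i$. This is what they call a balanced $(k,\boldsymbol{\la},\boldsymbol{r})$-star. In the same way Theorem~\ref{thm:tree} gives \cite[Theorem~1.3]{BFP}, and with $r=k$ it gives \cite[Theorem~2]{BFP}.

The proof in \cite{BFP}, which is the only earlier one that we know, treats the $k$ distances together and argues by contradiction. Vertices are sorted into two types according to the number of well populated atoms below them, and the sphere is partitioned by scanning a forest of chains of $k$ such vertices. The resulting bound is iterated along a recursively chosen sequence of $k$-tuples of scales. For buildings one also needs atoms indexed by vertex--chamber pairs, and an estimate for the number of chambers opposite two given ones.

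We avoid these steps by treating one distance at a time. In the tree, enlarge $X\cap S_n$ by adding every vertex of $S_n$ that has the same ancestor in $S_{n-t}$ as some element of $X\cap S_n$. The enlarged set grows with $t$. Each vertex with fewer than $r$ partners at distance $2t$ forces growth near it between the scales $t-r$ and $t$. Since the density of the enlarged set is at most $1$, there is little growth at large scales. So almost every vertex works for a given large distance, and some vertex works for $k$ of them.

Three ideas are retained from~\cite{BFP}: partitioning a sphere by ancestors, losing a fixed proportion of an atom when a distance is missing, and using opposite chambers to add distances. The use of a bounded quantity to find good scales is modelled on Bourgain's pigeonhole argument~\cite{Bou}, and our inequality is a finite form of the classical argument that porous sets are null. The ancestors of a set of leaves also play a central role in the Ramsey theory of trees in~\cite{FW,FS}.

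With one further ingredient, the Kostant convexity theorem for buildings~\cite{Hit}, the same count reaches every large element of the coroot lattice $Q$.

\begin{thm1}\label{thm:conj}
Let $X,k,r$ be as in Theorem~\ref{thm:building}. There is a constant $K'=K'(X,k,r)$ such that for all $\la_1,\ldots,\la_k\in Q$ with $\la_i\geq K'\rho$ there exist $\nu$ and $v_0\in X\cap S_\nu$ with $|X\cap S_\nu\cap S_{\la_i}(v_0)|\geq r$ for all $1\leq i\leq k$.
\end{thm1}

Taking $r=k$ proves \cite[Conjecture~3.11]{BFP}, for which we know of no earlier proof.

Section~\ref{sec:trees} proves Theorem~\ref{thm:tree}. This is the rank~$1$ case of Theorem~\ref{thm:building}, but it displays the whole counting argument with no building theory. Section~\ref{sec:buildings} proves Theorem~\ref{thm:building} and can be read on its own. Section~\ref{sec:conj} proves Theorem~\ref{thm:conj}, and is not needed for the other two theorems.

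\section{Sets of positive density in homogeneous trees}\label{sec:trees}

Fix $X$, $k$ and $r$ as in Theorem~\ref{thm:tree}. For $0\leq t<n$, a \emph{$t$-atom} of $S_n$ is the set of descendants in $S_n$ of one vertex of $S_{n-t}$. It has $q^t$ elements. Let $X_n(t)$ be the union of the $t$-atoms that meet $X$, so that $X\cap S_n=X_n(0)\subseteq X_n(1)\subseteq\cdots$. The vertices that fail for the distance $s$ form the set
$$
B_n(s)=\{x\in X\cap S_n : |X\cap S_n\cap S_s(x)|<r\}.
$$

\begin{lemma}\label{lem:counttree}
If $r\leq t<n$ then $|B_n(2t)|\leq q^r\,|X_n(t)\setminus X_n(t-r)|$.
\end{lemma}

\begin{proof}
Let $C$ be a $t$-atom containing a vertex $x\in B_n(2t)$. Choose a $(t-1)$-atom $C'\subseteq C$ that does not contain $x$. Every vertex of $C'$ is at distance $2t$ from $x$, so $|X\cap C'|<r$. The number of $(t-r)$-atoms in $C'$ is $q^{r-1}\geq r$, and so one of them misses $X$. Hence at least $q^{-r}|C|$ vertices of $C$ lie in $X_n(t)\setminus X_n(t-r)$. Now sum over the atoms $C$ that meet $B_n(2t)$.
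\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Choose $n_j\to\infty$ with $|X\cap S_{n_j}|/|S_{n_j}|\to d^*(X)$. After passing to a diagonal subsequence, the limit $a(t)=\lim_j|X_{n_j}(t)|/|S_{n_j}|$ exists for every $t\geq 0$. The function $a$ is nondecreasing, with supremum $L\leq 1$. Choose $K\geq r$ such that
$$
q^r\bigl(L-a(K-r)\bigr)<d^*(X)/k.
$$
If $t_1,\ldots,t_k\geq K$ then Lemma~\ref{lem:counttree} gives $\limsup_j|B_{n_j}(2t_i)|/|S_{n_j}|<d^*(X)/k$ for each $i$. So for large $j$ the $k$ sets $B_{n_j}(2t_i)$ do not cover $X\cap S_{n_j}$, and any uncovered vertex serves as $v_0$.
\end{proof}

\section{Sets of positive density in affine buildings}\label{sec:buildings}

The argument above uses only the nesting and sizes of the atoms, and the existence of the atom $C'$. We recall the necessary background in Section~\ref{subsec:setup}, check these properties for buildings in Section~\ref{subsec:atoms}, and carry out the count in Section~\ref{subsec:proof}.

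\subsection{Affine buildings, vector distance and spheres}\label{subsec:setup}

Let $\Phi$ be a reduced irreducible crystallographic root system in a Euclidean space $E$, with positive roots $\Phi^+$, Weyl group $W_0$, coroot lattice $Q$ and coweight lattice $P$. For $\la,\mu\in P$ write $\mu\leq\la$ if $\langle\la-\mu,\alpha\rangle\geq 0$ for all simple roots $\alpha$, and $\mu\ll\la$ if all these inequalities are strict. Thus $\la\gg 0$ if and only if $\la\geq\rho$. Put $P^+=\{\la\in P:\la\geq 0\}$. The \emph{walls} $H_{\alpha,m}=\{v\in E:\langle v,\alpha\rangle=m\}$, with $\alpha\in\Phi^+$ and $m\in\ZZ$, cut $E$ into the chambers of the Coxeter complex of $W=Q\rtimes W_0$.

Let $\Delta$ be a building of type $W$, with its complete system of apartments, in which each panel lies in exactly $q+1$ chambers, where $2\leq q<\infty$. A \emph{chart} identifies an apartment with $E$ by a type preserving isomorphism followed by an element of $P\rtimes W_0$. The set $V_P$ consists of the vertices with coordinates in $P$. For $x,y\in V_P$ the \emph{vector distance} $\vd(x,y)$ is the element of $P^+\cap W_0(y-x)$, computed in any chart containing both vertices. It satisfies $\vd(y,x)=\vd(x,y)^*$. Fix a root vertex $o\in V_P$, and put
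$$
S_\la(x)=\{y\in V_P:\vd(x,y)=\la\},\qquad S_\la=S_\la(o),\qquad d^*(X)=\limsup_{\nu\to\infty}\frac{|X\cap S_\nu|}{|S_\nu|},
$$
where $\nu\to\infty$ means that $\langle\nu,\alpha\rangle\to\infty$ for every simple root $\alpha$. If $\vd(z,x)\gg0$ then the segment from $z$ to $x$ begins in the interior of a chamber, which we denote by $c(z,x)$. Both the segment and this chamber lie in every apartment containing $z$ and $x$.

We use three textbook facts about chambers (see \cite[Chapters~4, 5 and~11]{AB}).
\begin{enumerate}
\item[(F1)] The Weyl distance satisfies $\delta(c_1,c_3)=\delta(c_1,c_2)\delta(c_2,c_3)$ if the three chambers lie in one apartment, and also if the length of this product is the sum of the lengths of its factors. In an apartment, the length of $\delta(c_1,c_2)$ is the number of walls separating $c_1$ from $c_2$.
\item[(F2)] The retraction onto an apartment $A$ centred at a chamber $c$ of $A$ fixes $A$, and restricts to a type preserving isomorphism on each apartment containing $c$. It therefore preserves $\delta(c,\cdot)$, and $\vd(z,\cdot)$ for special vertices $z\in c$. It does not increase Euclidean distances.
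\item[(F3)] The chambers at a special vertex $z$ form a spherical building. Two of them are \emph{opposite} if their gallery distance is maximal; in a chart this means that the point reflection in $z$ exchanges them. Fix a chamber $c$ of this spherical building. Every chamber not opposite $c$ has a neighbour further from $c$. On each panel one chamber is nearest to $c$, and the other $q$ are one step further away.
\end{enumerate}
We also use three facts about spheres, from \cite[Corollary~B.3 and \S1.8]{Par2} (see also~\cite{Par1}).
\begin{enumerate}
\item[(F4)] If $0\leq\mu\leq\nu$ and $y\in S_\nu$, then exactly one $z\in S_\mu$ has $\vd(z,y)=\nu-\mu$.
\item[(F5)] The number $|S_\la(x)\cap S_\mu(y)|$ depends only on $\la$, $\mu$ and $\vd(x,y)$.
\item[(F6)] If $\la\gg 0$ then $|S_\la|=\gamma\, q^{h(\la)}$, where $h(\la)=\sum_{\alpha\in\Phi^+}\langle\la,\alpha\rangle$ and $\gamma>0$ is independent of $\la$.
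\end{enumerate}

\subsection{Projections and atoms}\label{subsec:atoms}

Write $\pi_\mu(y)$ for the vertex $z$ in (F4). By uniqueness, it is the point $\mu$ in every chart with $o=0$ and $y=\nu$. In particular $\pi_{\mu'}\circ\pi_\mu=\pi_{\mu'}$ for $0\leq\mu'\leq\mu$. For $0\leq\la\ll\nu$, the \emph{$\la$-atoms} of $S_\nu$ are the fibres of $\pi_{\nu-\la}:S_\nu\to S_{\nu-\la}$, that is, the sets
$$
C(z,\la)=S_\nu\cap S_\la(z)\quad\text{with $z\in S_{\nu-\la}$}.
$$
By (F5) they have a common size, which is $|S_\nu|/|S_{\nu-\la}|=q^{h(\la)}$ by (F6). Each $\la$-atom is a union of $\la'$-atoms whenever $0\leq\la'\leq\la$. If $\la'=\la-m\rho$ then there are $N^m$ of these, where
$$
N=q^{h(\rho)}\geq 2.
$$

The next lemma is a form of the standard fact that opposite sectors lie in a common apartment (see~\cite{Parr}, and compare \cite[Lemma~3.5]{BFP}). We include a proof.

\begin{lemma}\label{lem:add}
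Let $x,y,z\in V_P$ with $\vd(x,z)=\la\gg0$ and $\vd(z,y)=\mu\gg0$. If $c(z,x)$ and $c(z,y)$ are opposite then $\vd(x,y)=\la+\mu$.
\end{lemma}

\begin{proof}
Take an apartment $A$ with a chart in which $x=-\la$ and $z=0$. Then $c=c(z,x)$ is the antidominant chamber at $0$. The retraction $p$ onto $A$ centred at $c$ sends $c(z,y)$ to the dominant chamber at $0$, and so $p(y)=\mu$.

Choose chambers $c_x\ni x$ in $A$ and $c_y\ni y$ in $\Delta$. Then $c_x$ lies in the antidominant cone and $p(c_y)$ lies in the dominant cone. A wall $H_{\alpha,m}$ separating $c_x$ from $c$ therefore has $m<0$, while one separating $c$ from $p(c_y)$ has $m\geq0$. No wall does both, so the lengths of $\delta(c_x,c)$ and $\delta(c,p(c_y))=\delta(c,c_y)$ add, and (F1) gives $\delta(c_x,c_y)=\delta(c_x,p(c_y))$. Hence the retraction onto $A$ centred at $c_x$ also sends $c_y$ to $p(c_y)$, and $y$ to $\mu$. It preserves $\vd(x,\cdot)$, so $\vd(x,y)=\la+\mu$.
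\end{proof}

We can now find the atom $C'$.

\begin{lemma}\label{lem:branch}
Let $0\ll\la\ll\nu$, let $z\in S_{\nu-\la}$, and let $x\in V_P$ with $\vd(x,z)\gg0$. Then $C(z,\la)$ contains a $(\la-\rho)$-atom $C'$ such that $\vd(x,y)=\vd(x,z)+\la$ for all $y\in C'$.
\end{lemma}

\begin{proof}
Some chamber $e$ at $z$ is opposite both $c(z,o)$ and $c(z,x)$. This fact is due to Tits~\cite[3.30]{Tits}, and is seen as follows. Among the chambers opposite $c(z,o)$, take $e$ furthest from $c(z,x)$. If $e$ were not opposite $c(z,x)$, then by (F3) the $q\geq2$ other chambers on some panel of $e$ through $z$ would all be further from $c(z,x)$. Only one of them fails to be opposite $c(z,o)$, contradicting the choice of $e$.

Let $u$ be the point $\rho$ in a chart where $z=0$ and $e$ is the dominant chamber at $0$. Then $\vd(z,u)=\rho$ and $c(z,u)=e$. Lemma~\ref{lem:add} gives $u\in S_{\nu-\la+\rho}$, and so $\pi_{\nu-\la}(u)=z$. Put $C'=C(u,\la-\rho)\subseteq C(z,\la)$, and let $y\in C'$. In a chart with $o=0$ and $y=\nu$ we have $z=\nu-\la$ and $u=z+\rho$, so $c(z,y)=c(z,u)=e$. Applying Lemma~\ref{lem:add} again gives $\vd(x,y)=\vd(x,z)+\la$.
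\end{proof}

\subsection{Proof of Theorem~\ref{thm:building}}\label{subsec:proof}

Fix $X$, $k$ and $r$. Let $X_\nu(\la)$ be the union of the $\la$-atoms of $S_\nu$ that meet $X$. This set increases with $\la$. For $\eta\in P^+$ put
$$
B_\nu(\eta)=\{x\in X\cap S_\nu : |X\cap S_\nu\cap S_\eta(x)|<r\}.
$$

\begin{lemma}\label{lem:count}
If $r\rho\leq\la\ll\nu$ then $|B_\nu(\la^*+\la)|\leq N^r\,|X_\nu(\la)\setminus X_\nu(\la-r\rho)|$.
\end{lemma}

\begin{proof}
Let $C=C(z,\la)$ be a $\la$-atom containing a vertex $x\in B_\nu(\la^*+\la)$. Since $\vd(x,z)=\la^*$, Lemma~\ref{lem:branch} gives a $(\la-\rho)$-atom $C'\subseteq C\cap S_{\la^*+\la}(x)$, and so $|X\cap C'|<r$. The number of $(\la-r\rho)$-atoms in $C'$ is $N^{r-1}\geq r$, and so one of them misses $X$. Hence at least $N^{-r}|C|$ vertices of $C$ lie in $X_\nu(\la)\setminus X_\nu(\la-r\rho)$. Now sum over the atoms $C$ that meet $B_\nu(\la^*+\la)$.
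\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:building}]
Choose $\nu_j\to\infty$ with $|X\cap S_{\nu_j}|/|S_{\nu_j}|\to d^*(X)$. Since $P^+$ is countable, we may pass to a subsequence along which $a(\la)=\lim_j|X_{\nu_j}(\la)|/|S_{\nu_j}|$ exists for every $\la\in P^+$. The function $a$ is nondecreasing, with supremum $L=\lim_m a(m\rho)\leq 1$. Choose an integer $K\geq r$ such that
\begin{equation}\label{eq:K}
N^r\bigl(L-a(K\rho-r\rho)\bigr)<d^*(X)/k.
\end{equation}
If $\la_1,\ldots,\la_k\geq K\rho$ then Lemma~\ref{lem:count} gives $\limsup_j|B_{\nu_j}(\la_i^*+\la_i)|/|S_{\nu_j}|<d^*(X)/k$ for each $i$. So for large $j$ the $k$ sets $B_{\nu_j}(\la_i^*+\la_i)$ do not cover $X\cap S_{\nu_j}$, and any uncovered vertex serves as~$v_0$.
\end{proof}

\section{Application to distances in the coroot lattice}\label{sec:conj}

Lemma~\ref{lem:branch} does not require $z$ to be a projection of $x$, and other choices of $z$ produce other distances. Suitable vertices $z$ are supplied by the following theorem.

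\begin{thm}[{\cite[Theorem~3.1]{Hit}}]\label{thm:kostant}
Let $A$ be an apartment of $\Delta$ with a type preserving chart, and let $x\in A$ be the point $0$. Let $p_\infty$ be the retraction onto $A$ centred at the chamber at infinity of the antidominant cone. Then for every $\kappa\in P^+$ we have
$$
p_\infty(S_\kappa(x))=\mathrm{conv}(W_0\kappa)\cap(\kappa+Q),
$$
where $\mathrm{conv}$ denotes the Euclidean convex hull.
\end{thm}

By the definition of $p_\infty$, each vertex $z$ lies in an apartment that contains a subsector of the antidominant cone of $A$, and on this apartment $p_\infty$ is an isomorphism fixing the subsector. Thus $\vd(o',z)=\vd(o',p_\infty(z))$ if $z\in V_P$ and $o'$ is a special vertex of the subsector.

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Keep $\nu_j$, $a$, $L$ and $K$ from the proof of Theorem~\ref{thm:building}, and put $\mu=K\rho$ and $K'=2K$. By the last step of that proof, it suffices to show that
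\begin{equation}\label{eq:goal}
\limsup_{j\to\infty}\frac{|B_{\nu_j}(\la)|}{|S_{\nu_j}|}<\frac{d^*(X)}{k}\quad\text{for each $\la\in Q$ with $\la\geq2\mu$}.
\end{equation}
Fix such a $\la$ and put $\kappa=\la-\mu\gg0$. Choose a multiple $\Lambda\geq\mu$ of $\rho$ so large that the closed ball of radius $\|\kappa\|$ about $\Lambda$ lies in the open dominant cone. For $\nu\gg\Lambda$, form a bipartite graph by joining $x\in S_\nu$ to $z\in S_{\nu-\mu}$ when $\vd(x,z)=\kappa$. By (F5), all vertices of $S_\nu$ have the same degree $D$, and all vertices of $S_{\nu-\mu}$ have the same degree $D'$.

\smallskip
\noindent\textit{Claim 1:} If $\nu$ is sufficiently large then $D>0$.

\smallskip
\noindent\textit{Proof of Claim 1:} The coweight $\kappa-\mu$ is dominant, and hence is a nonnegative combination of simple coroots. As $\mu$ and $\kappa$ are dominant, this says that $\mu\in\mathrm{conv}(W_0\kappa)$. So $-\mu=w_0\mu$ lies in this convex hull too, and $-\mu=\kappa-\la\in\kappa+Q$. In the notation of Theorem~\ref{thm:kostant}, there is therefore $z\in S_\kappa(x)$ with $p_\infty(z)=-\mu$. For large $\nu$, the point $o'=-\nu$ of $A$ satisfies $\vd(o',x)=\nu$ and $\vd(o',z)=\nu-\mu$. By (F5), $D=|S_{\nu-\mu}(o')\cap S_\kappa(x)|>0$.

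\smallskip
\noindent\textit{Claim 2:} If $x$ is joined to $z$, then $C(z,\mu)$ lies in the $\Lambda$-atom containing $x$.

\smallskip
\noindent\textit{Proof of Claim 2:} Take a chart with $o=0$ and $x=\nu$, and let $u=\pi_{\nu-\Lambda}(x)$. Let $p$ be the retraction onto this apartment centred at $c(u,o)$. By (F2) we have $\|p(z)-x\|\leq\|\kappa\|$, so $p(z)-u\gg0$ by the choice of $\Lambda$. By (F2) again, $\vd(u,z)\gg0$ and $c(u,z)$ is opposite $c(u,o)$. Lemma~\ref{lem:add} gives $\vd(o,z)=\vd(o,u)+\vd(u,z)$. Thus $u=\pi_{\nu-\Lambda}(z)$, and so $C(z,\mu)\subseteq C(u,\Lambda)$.

\smallskip
Now let $\nu$ be large, and let $Z\subseteq S_{\nu-\mu}$ be the set of neighbours of $B_\nu(\la)$. Counting edges gives $D|B_\nu(\la)|\leq D'|Z|$ and $D|S_\nu|=D'|S_{\nu-\mu}|$. So by Claim~1,
$$
|B_\nu(\la)|\leq|Z|\,\frac{|S_\nu|}{|S_{\nu-\mu}|}=\sum_{z\in Z}|C(z,\mu)|.
$$
Let $z\in Z$ be joined to $x\in B_\nu(\la)$. By Claim~2 we have $C(z,\mu)\subseteq X_\nu(\Lambda)$. By Lemma~\ref{lem:branch}, $C(z,\mu)$ contains a $(\mu-\rho)$-atom lying in $S_{\kappa+\mu}(x)=S_\la(x)$. This atom has fewer than $r$ elements of $X$, so one of its $(\mu-r\rho)$-atoms misses $X$, as in Lemma~\ref{lem:count}. Summing over $z\in Z$ gives
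$$
|B_\nu(\la)|\leq N^r\,|X_\nu(\Lambda)\setminus X_\nu(\mu-r\rho)|.
$$
Since $\Lambda$ does not depend on $\nu$ and $a(\Lambda)\leq L$, the bound \eqref{eq:goal} follows from~\eqref{eq:K}.
\end{proof}

\end{document}
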